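\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\vol}{vol}

\title{Global synchronization of oscillators on bipartite networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network of identical Kuramoto oscillators is globally synchronizing if almost every initial condition leads to a common phase. The standard sufficient conditions ask for large minimum degree or two-sided spectral expansion, and bipartite networks satisfy neither. We prove that random bipartite graphs are globally synchronizing as soon as they are connected: with high probability, this holds for every connected graph in the bipartite random graph process. The same conclusion holds for random regular bipartite graphs of large constant degree. Both results follow from a deterministic criterion. Expansion forces any competing stable state to lie near a cross, with the two populations on perpendicular axes, and a lower bound on the discrepancy of the graph excludes such states. For arbitrary bipartite graphs, we show that joining each vertex to a $4/5$ fraction of the other side guarantees synchronization, while no fraction below $3/4$ does. It follows that the exact minimum degree threshold for triangle-free graphs on $N$ vertices is $2N/5$.
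\end{abstract}

\section{Introduction}

In the homogeneous Kuramoto model, identical oscillators sit on the vertices of a graph and each is pulled toward the phases of its neighbors \citep{kuramoto}. The state in which all phases agree is always stable, but it may compete with other stable patterns. A basic problem is to decide which graphs are globally synchronizing, meaning that almost every trajectory reaches a common phase. Two versions have received most of the attention. One asks how large a minimum degree guarantees synchronization \citep{taylor}, and the other asks when a random graph synchronizes \citep{lxb}.

The answers to these questions do not cover bipartite networks, in which two populations interact only with each other. A bipartite graph has minimum degree at most half its order, well below the general threshold. Its spectrum is also symmetric, so it is never an expander in the two-sided sense used for random graphs. This failure reflects a feature of the energy landscape. Even the complete bipartite graph can have non-synchronized equilibria at which the entire Hessian vanishes. Closeness to the complete bipartite graph therefore gives no margin of instability at these states, and the fine structure of the graph has to be used.

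We determine exactly when a random bipartite graph with sides of comparable size synchronizes. If edges are added one at a time in random order, then with high probability the graph becomes globally synchronizing at the moment it becomes connected, and it remains so afterwards. We are not aware of an earlier proof of synchronization at any fixed edge density below one. The main observation is that a stable state near a degenerate equilibrium would split one population into two classes so that almost all neighborhoods see nearly the same imbalance, to a precision much finer than the square root of the degree. A random graph admits no such splitting.

The argument gives a deterministic criterion, which also covers random regular bipartite graphs. A related argument handles all sufficiently dense bipartite graphs and yields the exact minimum degree threshold for triangle-free networks.

\subsection{Related Work}

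\citet{lxb} conjectured that the Erd\H{o}s--R\'enyi graph synchronizes just above its connectivity threshold. After progress by \citet{kst22}, this was proved by \citet{abdalla}, who also treated random regular graphs of large degree. \citet{jms} then showed that the random graph process synchronizes as soon as it is connected. These are the closest results to ours. Our treatment of nearly synchronized states plays the role of their amplification arguments. The treatment of states with small order parameter is where the bipartite case differs.

A second line of work gives criteria in terms of a condition number. \citet{rew} and \citet{mcrae} show that a connected graph synchronizes if the ratio of the largest to the second smallest eigenvalue of its Laplacian, or of its normalized Laplacian, is less than $2$. For a connected bipartite graph on at least three vertices, the normalized ratio is at least $2$, with equality for complete bipartite graphs. Special families, including complete multipartite graphs, were studied by \citet{cmr}. Graph limits have also been used to compare oscillators on large graphs with a continuum model \citep{nagpal} and to transfer nondegenerate equilibria from the limit \citep{bhw}. The equilibria that matter here are degenerate.

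For arbitrary graphs on $N$ vertices, \citet{taylor} showed that minimum degree $\mu N$ suffices for some $\mu<1$. \citet{kst21} bounded the critical value of $\mu$ above by $3/4$, and \citet{canale} bounded it below by $11/16$. Both bounds were recently improved \citep{lz,okeeffe}, and two preprints identify the critical value as $0.6929077\ldots$ \citep{exact,formal}. Our dense examples follow the method of \citet{canale} for turning a small weighted graph into a large simple graph.

\section{Model and Preliminaries}

Section \ref{sec:setting} defines the model, and Section \ref{sec:critical} reduces synchronization to a statement about critical points. Section \ref{sec:cross} describes the degenerate states that are specific to bipartite graphs. Proofs for this section are in Appendix \ref{app:prelim}.

\subsection{Problem Setting}\label{sec:setting}

Let $G$ be a finite simple graph with a phase $\theta_v\in\R/2\pi\mathbb Z$ at each vertex. Write $z_v=e^{i\theta_v}$ and $c_{uv}=\cos(\theta_u-\theta_v)$. The Kuramoto dynamics
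\begin{equation}\label{eq:flow}
\dot\theta_v=\sum_{u\sim v}\sin(\theta_u-\theta_v)
\end{equation}
is the gradient flow of the energy $\En(\theta)=-\sum_{uv\in E(G)}c_{uv}$. The Hessian of $\En$ is the quadratic form
\begin{equation}\label{eq:hess}
f\mapsto\sum_{uv\in E(G)}c_{uv}(f_u-f_v)^2.
\end{equation}
A state is \emph{synchronized} if all phases are equal. It is a \emph{second-order critical point} if the gradient vanishes and \eqref{eq:hess} is positive semidefinite.

\begin{definition}[Global synchronization]\label{def:sync}
The graph $G$ is globally synchronizing if the solution of \eqref{eq:flow} converges to a synchronized state for Lebesgue-almost every initial condition, and every local minimum of $\En$ is synchronized.
\end{definition}

Each of the two requirements is used as the definition in parts of the literature. Our positive results give both, and our counterexamples violate both.

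When $G$ is bipartite, we denote its sides by $X$ and $Y$, their sizes by $m$ and $n$, and its $m\times n$ biadjacency matrix by $A$. The symbol $\E$ always denotes an average over independent uniform vertices $x\in X$ and $y\in Y$. The order parameters of the two populations are
$$\rho_X=\E z_x,\qquad \rho_Y=\E z_y.$$

\subsection{Second-Order Critical Points}\label{sec:critical}

We use three standard facts. Part (b) is due to \citet{lxb}.

\begin{lemma}\label{lem:basic}
At a second-order critical point, the following hold.
\begin{enumerate}[label=(\alph*)]
\item For each $v$, the sum $\sum_{u\sim v}z_u$ is a nonnegative multiple of $z_v$.
\item $\sum_{uv\in E(G)}c_{uv}^2\le\sum_{uv\in E(G)}c_{uv}$.
\item If $G$ is connected and all phases lie in an open half-circle, then the state is synchronized.
\end{enumerate}
\end{lemma}

Dense bipartite graphs can synchronize while having non-synchronized second-order critical points. The next lemma allows for these when their energy is zero. Its proof is a volume argument in the spirit of \citet{rantzer}.

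\begin{lemma}\label{lem:zero}
Let $G$ have at least one edge. If every second-order critical point is synchronized or has energy zero, then $G$ is globally synchronizing.
\end{lemma}

\subsection{Cross States}\label{sec:cross}

Call a state a \emph{cross} if, after a common rotation, all phases in $X$ lie in $\{0,\pi\}$ and all phases in $Y$ lie in $\{\pm\pi/2\}$. Every $c_{xy}$ is then zero, and so is the Hessian. On the complete bipartite graph, a cross is an equilibrium whenever each population is split evenly between its two phases. The average $\E c_{xy}^2$ controls the distance to a cross.

\begin{lemma}\label{lem:cross}
Every state can be rotated so that
$$a=\E\sin^2\theta_x,\qquad b=\E\cos^2\theta_y,\qquad s=a+b$$
satisfy $s\le1$ and $\E c_{xy}^2\ge s-2ab\ge s-s^2/2$.
\end{lemma}

\section{Synchronization under Expansion and Discrepancy}\label{sec:main}

We now state the deterministic criterion. It involves a constant $K\ge1$ and a scale $d>0$, which should be thought of as the typical degree in $X$. Below, $J$ is the $m\times n$ all-ones matrix.

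\begin{condition}[Expansion]\label{cond:exp}
The sides satisfy $n\le m\le Kn$, and $\norm{A-(d/n)J}_{\mathrm{op}}\le K\sqrt d$.
\end{condition}

\begin{condition}[Discrepancy]\label{cond:disc}
For every $\xi\in\{-1,1\}^Y$ with $|\E\xi_y|\le1/2$ and every $t\in\R$,
$$\E\,\big|(A\xi)_x-t\big|\ge\sqrt d/K.$$
\end{condition}

\begin{condition}[Low Degrees]\label{cond:deg}
The graph is connected, and any two distinct vertices of degree less than $d/K$ are at distance at least $3$.
\end{condition}

Condition \ref{cond:exp} bounds the fluctuations of neighborhood sums above at the scale $\sqrt d$, and Condition \ref{cond:disc} bounds them below at the same scale. Condition \ref{cond:deg} permits scattered vertices of small degree, which are present when a random graph first becomes connected.

\begin{theorem}\label{thm:criterion}
Let $G$ be a bipartite graph satisfying Conditions \ref{cond:exp}--\ref{cond:deg} with $d>(1500K^4)^4$. Then every second-order critical point is synchronized. In particular, $G$ is globally synchronizing.
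\end{theorem}

\subsection{Proof Outline for Theorem \ref{thm:criterion}}

We divide the second-order critical points according to the size of their order parameters. Throughout, $d>(1500K^4)^4$ and $\varepsilon=K^2/\sqrt d$. The two lemmas below are proved in Appendix \ref{app:criterion}.

\subsubsection{Coherent States}

If one order parameter exceeds the scale of the fluctuations, most oscillators on both sides align with it. Expansion then leaves no room for exceptions.

\begin{lemma}\label{lem:coherent}
Under Conditions \ref{cond:exp} and \ref{cond:deg}, every second-order critical point with $\max\{|\rho_X|,|\rho_Y|\}\ge100\varepsilon$ is synchronized.
\end{lemma}

\subsubsection{Incoherent States}

If both order parameters are small, the sums $\sum_{y\sim x}z_y$ typically have size $O(\sqrt d)$, and Lemma \ref{lem:basic}(b) places the state within $O(d^{-1/4})$ of a cross in root mean square. Each sum is parallel to $z_x$, which is nearly horizontal, so its vertical component is typically $O(d^{1/4})$. Its summands, however, are nearly vertical. Rounding them to signs gives the following.

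\begin{lemma}\label{lem:incoherent}
Under Condition \ref{cond:exp}, suppose there is a second-order critical point with $\max\{|\rho_X|,|\rho_Y|\}<100\varepsilon$. Then there are $\xi\in\{-1,1\}^Y$ with $|\E\xi_y|\le1/2$ and $t\in\R$ such that
$$\E\,\big|(A\xi)_x-t\big|\le1500K^3d^{1/4}.$$
\end{lemma}

Since $1500K^3d^{1/4}<\sqrt d/K$, Condition \ref{cond:disc} rules out this case. Theorem \ref{thm:criterion} therefore follows from Lemmas \ref{lem:coherent}, \ref{lem:incoherent} and \ref{lem:zero}.

\subsection{Random Bipartite Graphs}

Give the pairs $(x,y)\in X\times Y$ independent uniform labels in $[0,1]$, and let $G_p$ consist of the pairs with label at most $p$. For fixed $p$, this is the random bipartite graph with edge probability $p$. As $p$ increases, edges arrive in uniformly random order. The following is our main result.

\begin{theorem}\label{thm:process}
Fix $\kappa\ge1$ and let $n\le m\le\kappa n$. With probability tending to one as $n\to\infty$, the following holds for all $p\in[0,1]$ simultaneously: $G_p$ is globally synchronizing if and only if it is connected.
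\end{theorem}

In particular, the probabilities of synchronization and connectivity differ by $o(1)$ for every sequence $p=p_n$, including inside the critical window. Because Theorem \ref{thm:criterion} does not require $d$ to grow with $n$, it also applies at bounded degree.

\begin{corollary}\label{cor:regular}
There is an absolute constant $d_0$ such that, for each fixed $d\ge d_0$, a uniformly random $d$-regular bipartite graph with $n$ vertices on each side is globally synchronizing with probability tending to one.
\end{corollary}

Both statements are proved in Appendix \ref{app:random}. Condition \ref{cond:disc} fails as the process approaches the complete bipartite graph, so the range $p\ge0.9$ uses the result of the next section.

\section{Dense Bipartite Networks}\label{sec:dense}

When few edges are missing, no assumption is needed on how they are arranged or on the sizes of the sides. The proofs for this section are in Appendix \ref{app:dense}.

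\begin{theorem}\label{thm:dense}
Let $G$ be bipartite with $m,n\ge1$. Suppose each vertex of $X$ has at least $(1-\delta_X)n$ neighbors and each vertex of $Y$ has at least $(1-\delta_Y)m$ neighbors. If $\delta_X+\delta_Y\le2/5$, then $G$ is globally synchronizing.
\end{theorem}

Thus it suffices that each vertex be joined to $4/5$ of the other side. The next example shows that no fraction below $3/4$ suffices.

\begin{proposition}\label{prop:hexagon}
For all integers $k\ge1$ and $0\le r<k/4$, there is a $(2k+r)$-regular bipartite graph with $3k$ vertices on each side that is not globally synchronizing.
\end{proposition}

Although these bounds do not meet, Theorem \ref{thm:dense} is strong enough to determine the threshold for triangle-free graphs exactly.

\begin{corollary}\label{cor:triangle}
Every triangle-free graph on $N$ vertices with minimum degree greater than $2N/5$ is globally synchronizing. Whenever $5$ divides $N$, some triangle-free graph on $N$ vertices with minimum degree $2N/5$ is not.
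\end{corollary}

\section{Discussion}

For random bipartite graphs with sides of comparable size, disconnection is the only obstruction to global synchronization. The conclusion matches the one for Erd\H{o}s--R\'enyi graphs, but randomness enters the proof in a second way. An upper bound on its fluctuations confines the stable states to two regions, and a lower bound eliminates the region around the crosses.

Three questions remain. First, we have not determined the critical fraction for arbitrary bipartite graphs, which Section \ref{sec:dense} places in $[3/4,4/5]$. Second, our value of $d_0$ is very large, and the smallest degree at which random regular bipartite graphs synchronize is unknown. Third, Theorem \ref{thm:process} does not cover sides whose ratio is unbounded.

\appendix

\section{Critical Points and Cross States}\label{app:prelim}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
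The imaginary part of $\bar z_v\sum_{u\sim v}z_u$ is the right side of \eqref{eq:flow}, so it vanishes. The real part is a diagonal entry of the Hessian, so it is nonnegative. This proves (a).

For (b), add the values of \eqref{eq:hess} at $f=\cos\theta$ and $f=\sin\theta$. The result is $2\sum_{uv\in E(G)}c_{uv}(1-c_{uv})\ge0$.

For (c), represent the phases in a real interval of length less than $\pi$. At a vertex of largest phase, every term in \eqref{eq:flow} is nonpositive. The terms sum to zero, so all neighbors have that same phase. Connectivity finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:zero}]
We use two standard results. Every trajectory of an analytic gradient flow on a compact manifold converges to a critical point \citep{loj}. The initial conditions whose limit has a negative Hessian eigenvalue form a null set \citep[Lemma A.1]{glpr}. For the dynamical statement, it thus suffices to show that the set $Z$ of initial conditions whose limit has energy zero is null.

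Differentiation gives $\Delta\En=-2\En$, so the vector field in \eqref{eq:flow} has divergence $2\En$. Energy is nonincreasing along the flow $\Phi_t$, and hence is nonnegative along every trajectory starting in $Z$. By Liouville's formula, $\det D\Phi_t\ge1$ on $Z$ for all $t\ge0$. Fix $\tau>0$ and put $Z_t=\{\theta\in Z:\En(\Phi_t\theta)\le\tau\}$. These Borel sets increase to $Z$, and
$$\vol(Z_t)\le\vol(\Phi_tZ_t)\le\vol\{0\le\En\le\tau\}.$$
Letting $t\to\infty$ and then $\tau\to0$ gives $\vol(Z)\le\vol\{\En=0\}$. The last volume is zero because $\En$ is analytic and nonconstant.

Finally, a non-synchronized local minimum would have energy zero. Near it we would have $\En\ge0$ and so $\Delta\En\le0$. The strong minimum principle would make $\En$ locally constant, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cross}]
Let $\alpha_X=\E z_x^2$ and $\alpha_Y=\E z_y^2$, and rotate so that $\alpha_X-\alpha_Y$ is real and nonnegative. Since $\re\alpha_X=1-2a$ and $\re\alpha_Y=2b-1$, we obtain $s\le1$. The imaginary parts of $\alpha_X$ and $\alpha_Y$ agree, so
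$$\E c_{xy}^2=\frac{1+\re(\alpha_X\bar\alpha_Y)}2\ge\frac{1+(1-2a)(2b-1)}2=s-2ab.$$
The remaining inequality is $4ab\le s^2$.
\end{proof}

\section{Proof of the Deterministic Criterion}\label{app:criterion}

Recall that $\varepsilon=K^2/\sqrt d<1500^{-2}$, and put $\eta=K/\sqrt d=\varepsilon/K$. For functions with values in a Euclidean space, write $\norm{g}_X^2=\E|g_x|^2$ and $\norm{f}_Y^2=\E|f_y|^2$. Applying Condition \ref{cond:exp} to each coordinate and using $n\le m$, we get
\begin{equation}\label{eq:mix}
\norm*{\frac1dAf-\E f_y}_X\le\eta\norm{f}_Y,\qquad
\norm*{\frac n{dm}A^{\mathsf T}g-\E g_x}_Y\le\eta\norm{g}_X.
\end{equation}
Fix a second-order critical point and define the local fields
\begin{equation}\label{eq:fields}
h_x=\frac1d\sum_{y\sim x}z_y,\qquad h_y=\frac n{dm}\sum_{x\sim y}z_x.
\end{equation}
Lemma \ref{lem:basic}(a) and \eqref{eq:mix} give
\begin{equation}\label{eq:fieldfacts}
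h_v=|h_v|z_v,\qquad\norm{h-\rho_Y}_X\le\eta,\qquad\norm{h-\rho_X}_Y\le\eta.
\end{equation}

\subsection{Coherent States}

\begin{proof}[Proof of Lemma \ref{lem:coherent}]
We first show that most phases are close together. For every real $r>0$,
\begin{equation}\label{eq:direction}
r|z_v-1|\le\big|r-|h_v|\big|+|h_v-r|\le2|h_v-r|.
\end{equation}
Let $\gamma=1/(100K)$, so that $\eta\le\gamma$. Suppose $|\rho_Y|\ge100\varepsilon$, and rotate to make $\rho_Y$ positive. Taking $r=\rho_Y$ in \eqref{eq:direction} gives $\norm{z-1}_X\le2\eta/\rho_Y\le2\gamma$. Hence $|\rho_X-1|\le2\gamma$ and $\norm{h-1}_Y\le3\gamma$. Taking $r=1$ now yields
\begin{equation}\label{eq:aligned}
\norm{z-1}_X\le6\gamma,\qquad\norm{z-1}_Y\le6\gamma.
\end{equation}
If instead $|\rho_X|\ge100\varepsilon$, the same argument with the sides exchanged gives \eqref{eq:aligned}.

Next, let $w_v\in[0,1]$ be the distance from $z_v$ to the convex cone $\mathcal C=\{re^{i\phi}:r\ge0,\ |\phi|\le\pi/3\}$. We will show that $w=0$. Taking $\theta_v\in[-\pi,\pi]$, we have
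\begin{equation}\label{eq:cos}
\cos\theta_v\ge\tfrac12-\tfrac32w_v.
\end{equation}
This is immediate if $|\theta_v|\le\pi/3$, where $w_v=0$, or if $|\theta_v|\ge5\pi/6$, where $w_v=1$. Otherwise $|\theta_v|=\pi/3+\phi$ with $0<\phi<\pi/2$. Then $w_v=\sin\phi$, and \eqref{eq:cos} follows from $\cos\theta_v=\frac12\cos\phi-\frac{\sqrt3}2\sin\phi$ and $\cos\phi\ge1-\sin\phi$.

Let $\zeta_v$ and $\omega_v$ be the averages of $z_u$ and $w_u$ over the neighbors of $v$. Distance to $\mathcal C$ is convex and positively homogeneous, and $\zeta_v=|\zeta_v|z_v$. Therefore $|\zeta_v|w_v\le\omega_v$. Also $|\zeta_v|\ge\frac12-\frac32\omega_v$ by \eqref{eq:cos}. Since $w_v\le1$, these two inequalities give
\begin{equation}\label{eq:sub}
w_v\le5\omega_v.
\end{equation}

Call a vertex low if its degree is less than $d/K$, and high otherwise. By \eqref{eq:sub}, $w_v^2\le25\sum_{u\sim v}w_u^2$. By Condition \ref{cond:deg}, the neighborhoods of low vertices are disjoint and contain only high vertices. Writing $S=\sum_vw_v^2$ and applying \eqref{eq:sub} again at the high vertices, we obtain
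\begin{equation}\label{eq:S}
S\le26\sum_{v\text{ high}}w_v^2\le\frac{130K}d\sum_v\sum_{u\sim v}w_vw_u=\frac{260K}d\sum_{x,y}A_{xy}w_xw_y.
\end{equation}
If $w_v>0$ then $|z_v-1|>1$. By \eqref{eq:aligned}, $w$ is supported on at most a $36\gamma^2$ fraction of each side. Condition \ref{cond:exp} and Cauchy--Schwarz give
$$\sum_{x,y}A_{xy}w_xw_y\le\Big(\frac dn\,36\gamma^2\sqrt{mn}+K\sqrt d\Big)\Big(\sum_xw_x^2\sum_yw_y^2\Big)^{1/2}\le\frac d2\big(36\gamma^2\sqrt K+\eta\big)S.$$
Substituting in \eqref{eq:S} yields $S\le(0.468+130\varepsilon)S$, so $S=0$. All phases lie in $[-\pi/3,\pi/3]$, and Lemma \ref{lem:basic}(c) applies.
\end{proof}

\subsection{Incoherent States}

\begin{proof}[Proof of Lemma \ref{lem:incoherent}]
By \eqref{eq:fieldfacts}, $\norm{h}_X\le101\varepsilon$. The unit vectors $F_v=(1,\cos2\theta_v,\sin2\theta_v)/\sqrt2$ satisfy $F_x\cdot F_y=c_{xy}^2$. Applying \eqref{eq:mix} to $F$ and then using Lemma \ref{lem:basic}(b), we find
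$$\E c_{xy}^2-\eta\le\frac1{dm}\sum_{x,y}A_{xy}c_{xy}^2\le\frac1{dm}\sum_{x,y}A_{xy}c_{xy}=\E|h_x|\le101\varepsilon.$$
Rotate as in Lemma \ref{lem:cross}. Since $s-s^2/2\ge s/2$, we have $a+b\le204\varepsilon$.

Let $\xi_y$ be the sign of $\sin\theta_y$, with either choice at zero, and set $g_y=\xi_y-\sin\theta_y$. Then $|g_y|=1-|\sin\theta_y|\le\cos^2\theta_y$. It follows that $\norm{g}_Y\le\sqrt b$ and
$$|\E\xi_y|\le|\rho_Y|+b\le304\varepsilon\le1/2.$$
Put $t=d\,\E g_y$. The imaginary part of $h_x=|h_x|z_x$ gives
$$\frac{(A\xi)_x-t}d=|h_x|\sin\theta_x+\Big(\frac{(Ag)_x}d-\E g_y\Big).$$
We bound the first term by Cauchy--Schwarz and the second by \eqref{eq:mix}:
$$\frac1d\,\E\,\big|(A\xi)_x-t\big|\le101\varepsilon\sqrt a+\eta\sqrt b\le102\varepsilon\sqrt{204\varepsilon}\le1500\varepsilon^{3/2}.$$
Since $d\varepsilon^{3/2}=K^3d^{1/4}$, the lemma follows.
\end{proof}

\section{Dense Bipartite and Triangle-Free Graphs}\label{app:dense}

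\subsection{Proof of Theorem \ref{thm:dense}}

After increasing $\delta_X$ and exchanging the sides if necessary, we may assume
$$\delta_X=\tfrac15+\tau,\qquad\delta_Y=\tfrac15-\tau,\qquad0\le\tau\le\tfrac15.$$
Each vertex is joined to more than half of the other side, so $G$ is connected. Put $B=J-A$ and $\beta=\E B_{xy}\le\delta_Y$. Fix a non-synchronized second-order critical point, and define its local fields by \eqref{eq:fields} with $d=n$. Then
\begin{equation}\label{eq:densefields}
h_v=|h_v|z_v,\qquad|h_x-\rho_Y|\le\delta_X,\qquad|h_y-\rho_X|\le\delta_Y.
\end{equation}
Let
$$H=\E[A_{xy}c_{xy}]=\E|h_x|=-\frac{\En(\theta)}{mn}.$$
By Lemma \ref{lem:zero}, it suffices to derive a contradiction from $H>0$. We rotate as in Lemma \ref{lem:cross} and compare upper and lower bounds on $H$.

\subsubsection{Upper Bounds on $H$}

Suppose $|\rho_Y|>\delta_X$. By \eqref{eq:densefields}, every $h_x$, and hence every $z_x$, has positive inner product with $\rho_Y$. Each $y$ has a neighbor, so the same holds for every $h_y$ and $z_y$. Lemma \ref{lem:basic}(c) then makes the state synchronized, a contradiction. This and the symmetric argument show that
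\begin{equation}\label{eq:means}
|\rho_Y|\le\delta_X,\qquad|\rho_X|\le\delta_Y.
\end{equation}
Consequently,
\begin{equation}\label{eq:upper1}
H=\re(\rho_X\bar\rho_Y)-\E[B_{xy}c_{xy}]\le\delta_X\delta_Y+\beta\le\tfrac6{25}-\tau.
\end{equation}
Next, write $c_{xy}=\sin\theta_x\sin\theta_y+\cos\theta_x\cos\theta_y$. In the definition of $H$, average the first term over $y$ and the second over $x$. By \eqref{eq:densefields},
\begin{equation}\label{eq:upper2}
H=\E\big[|h_x|\sin^2\theta_x\big]+\E\big[|h_y|\cos^2\theta_y\big]\le(\delta_X+|\rho_Y|)a+(\delta_Y+|\rho_X|)b.
\end{equation}
In particular, $s=a+b>0$.

\subsubsection{A Lower Bound on $H$}

We claim that
\begin{equation}\label{eq:missing}
\E[B_{xy}c_{xy}^2]\le\tfrac25(s-s^2/2).
\end{equation}
If $\delta_Y=0$ then $B=0$ and there is nothing to prove. Otherwise let $\mu=\frac52\delta_Y$ and $\nu=\frac52\delta_X$, so that $\mu+\nu=1$. Put $T_{xy}=\mu\sin^2\theta_x+\nu\cos^2\theta_y$. The complex number $\mu z_x^2-\nu z_y^2$ has squared modulus $1-4\mu\nu c_{xy}^2$ and real part $1-2T_{xy}$. Therefore
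$$\mu\nu c_{xy}^2\le T_{xy}(1-T_{xy})\le s^2/4+(1-s)T_{xy}.$$
The degree assumptions give $\E[B_{xy}T_{xy}]\le\mu\delta_Xa+\nu\delta_Yb=\frac25\mu\nu s$. Also $\beta\le\frac25\mu\le\frac45\mu\nu$, because $\nu\ge1/2$. Multiplying the last display by $B_{xy}$, averaging, and using $s\le1$ proves \eqref{eq:missing}.

By Lemma \ref{lem:basic}(b), $H\ge\E c_{xy}^2-\E[B_{xy}c_{xy}^2]$. Lemma \ref{lem:cross} and \eqref{eq:missing} now give
\begin{equation}\label{eq:lower}
H\ge\tfrac35(s-2ab)\ge\tfrac35(s-s^2/2).
\end{equation}

\subsubsection{Comparing the Bounds}

From \eqref{eq:upper1} and \eqref{eq:lower},
\begin{equation}\label{eq:small}
s-s^2/2\le\tfrac25-\tfrac53\tau.
\end{equation}
Suppose that numbers $0<u\le v$ satisfy $\delta_X+|\rho_Y|\le\frac35-u$ and $\delta_Y+|\rho_X|\le\frac35-v$. Then \eqref{eq:upper2} and \eqref{eq:lower} give $\frac65ab\ge ua+vb>0$. Since $(ua+vb)(a+b)\ge(3u+v)ab$, it follows that
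\begin{equation}\label{eq:large}
s\ge\tfrac56(3u+v).
\end{equation}

If $\tau<1/10$, then \eqref{eq:means} allows $u=\frac15-2\tau$ and $v=\frac15+2\tau$. Thus $s\ge\frac23-\frac{10}3\tau$. The function $s-s^2/2$ is increasing on $[0,1]$, so
$$s-s^2/2\ge\tfrac49-\tfrac{10}9\tau-\tfrac{50}9\tau^2\ge\tfrac49-\tfrac53\tau.$$
This contradicts \eqref{eq:small}.

If $\tau\ge1/10$, we use the identity $\rho_Y=\E h_x+\E[B_{xy}z_y]$, which gives $|\rho_Y|\le H+\beta$. By \eqref{eq:upper1}, $H\le0.14$. Hence $\delta_X+|\rho_Y|\le0.54$, while $\delta_Y+|\rho_X|\le0.2$ by \eqref{eq:means}. Taking $u=0.06$ and $v=0.4$ in \eqref{eq:large} gives $s>1/3$, and so $s-s^2/2>5/18$. The right side of \eqref{eq:small} is at most $7/30<5/18$, again a contradiction. \qed

\subsection{Examples and the Triangle-Free Threshold}

Suppose that the Hessian at an equilibrium is positive definite on vectors of sum zero. The equilibrium is then a nondegenerate local minimum modulo rotation, and its rotations attract an open set. If it is not synchronized, both requirements of Definition \ref{def:sync} fail.

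\begin{proof}[Proof of Proposition \ref{prop:hexagon}]
Take six classes $V_j$ of size $k$, indexed modulo $6$. Join $V_j$ completely to $V_{j+1}$, and place an $r$-regular bipartite graph between each of the three pairs $V_j,V_{j+3}$. The resulting graph is $(2k+r)$-regular, and the parity of $j$ gives a bipartition. Assign the phase $\pi j/3$ to $V_j$. Each vertex has $k$ neighbors at each of the relative phases $\pm\pi/3$ and $r$ neighbors at relative phase $\pi$, so this is an equilibrium.

The Hessian is $\frac12L_1-L_2$, where $L_1$ and $L_2$ are the Laplacians of the edges between consecutive and opposite classes. On vectors that are constant on classes, $L_1$ has eigenvalues $2k(1-\cos(\pi j/3))$ for $0\le j\le5$. On their orthogonal complement it equals $2k$ times the identity. Its smallest eigenvalue on vectors of sum zero is therefore $k$. Since $\norm{L_2}_{\mathrm{op}}\le2r<k/2$, the Hessian is positive definite on those vectors.
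\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:triangle}]
A triangle-free graph on $N$ vertices with minimum degree greater than $2N/5$ is bipartite \citep{aes}. We may take $\delta_X=1-2N/(5n)$ and $\delta_Y=1-2N/(5m)$. Since $N=m+n$, we have $N(1/m+1/n)\ge4$. Thus $\delta_X+\delta_Y\le2/5$, and Theorem \ref{thm:dense} applies.

For the converse, take five classes of size $N/5$ and join cyclically consecutive classes completely. This graph is triangle-free and $(2N/5)$-regular. The state with phase $2\pi j/5$ on class $j$ is an equilibrium. Its Hessian is $\cos(2\pi/5)$ times the Laplacian of a connected graph, and so is positive definite on vectors of sum zero.
\end{proof}

\section{Proof of Theorem \ref{thm:process} and Corollary \ref{cor:regular}}\label{app:random}

Condition \ref{cond:disc} follows from the usual first-moment argument for the discrepancy of a random set system. We use the standard fact that each atom of a binomial distribution with variance $\sigma^2$ is at most $1/\sigma$.

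\begin{lemma}\label{lem:anti}
Let $d\ge10^6$, and let $(S_x)_{x\in X}$ be independent integer-valued random variables in $[-n,n]$ whose atoms are at most $5/\sqrt d$. The probability that some $t\in\R$ satisfies
$$\frac1m\sum_x|S_x-t|<\frac{\sqrt d}{2000}$$
is at most $(2n+1)4^{-m}$.
\end{lemma}

\begin{proof}
The left side is minimized at a median, so it suffices to consider the $2n+1$ integers $t\in[-n,n]$. Fix one. The event $|S_x-t|\le\sqrt d/1000$ has probability at most $0.01+5/\sqrt d\le1/64$. The displayed inequality forces this event for at least half of the vertices $x$, which has probability at most $2^m64^{-m/2}=4^{-m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:process}]
A disconnected graph is never globally synchronizing. Put $p_0=0.9\log n/n$ and $p_1=60\log n/n$. In $G_{p_0}$, the vertices of $X$ are isolated independently, each with probability $n^{-0.9+o(1)}$. With high probability, $G_p$ is therefore disconnected for all $p\le p_0$. By Hoeffding's inequality, with high probability every vertex of $G_{0.9}$ is joined to at least $4/5$ of the other side. Theorem \ref{thm:dense} then covers all $p\ge0.9$.

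Divide $[p_0,0.9]$ into $n^5$ equal cells. The probability that some cell contains two edge labels is at most $(mn)^2n^{-5}=o(1)$. Outside this event, every graph $G_p$ in this range equals the graph at an endpoint of a cell. We show that, with high probability, the graph at every endpoint $p$ satisfies Conditions \ref{cond:exp}--\ref{cond:deg}, except possibly connectivity, with $d=np$ and a constant $K=K(\kappa)$. Since $d\ge0.9\log n\to\infty$, Theorem \ref{thm:criterion} will finish the proof.

\emph{Expansion.} Theorem 5.2 of \citet{lr} implies the following. If a graph on $N$ vertices has independent edges with probabilities at most $p$, and $Np\ge\log N$, then with probability at least $1-N^{-6}$ its adjacency matrix is within $C\sqrt{Np}$ of its mean in operator norm, where $C$ is absolute. With $N=m+n$, this gives $\norm{A-pJ}_{\mathrm{op}}\le C\sqrt{(1+\kappa)d}$. A union bound covers all endpoints.

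\emph{Discrepancy.} Fix an endpoint $p$ and a sign vector $\xi$. The variables $(A\xi)_x$ are independent. At least $n/2$ entries of $\xi$ share a sign, and we condition on the edges to the other entries. Each $(A\xi)_x$ is then, up to a sign and a shift, binomial with variance at least $np(1-p)/2\ge d/20$. Its unconditional atoms are thus at most $5/\sqrt d$. By Lemma \ref{lem:anti}, the probability that Condition \ref{cond:disc} with $K=2000$ fails at some endpoint is at most
$$(n^5+1)\,2^n(2n+1)\,4^{-m}=o(1).$$

\emph{Low degrees.} For $p\ge p_1$, a given vertex has degree less than $d/2$ with probability at most $e^{-d/8}\le n^{-7.5}$. With high probability there is no such vertex at any of these endpoints. For $p_0\le p\le p_1$ and $K\ge6000$, every vertex of degree less than $d/K$ belongs to the set $L$ of vertices with degree at most $0.01\log n$ in $G_{p_0}$. It remains to show that no two vertices of $L$ are within distance $2$ in $G_{p_1}$.

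A binomial variable of mean $\lambda$ is at most $k<\lambda$ with probability at most $e^{-\lambda}(e\lambda/k)^k$. For large $n$, this gives
$$\mathbb P\big(\mathrm{Bin}(n-1,p_0)\le0.01\log n\big)\le n^{-0.8}.$$
Fix a possible path of length $\ell\in\{1,2\}$. Each of its two ends has at least $n-1$ possible edges outside the path, and these two sets of edges are disjoint. The probability that the path is present in $G_{p_1}$ and has both ends in $L$ is therefore at most $p_1^\ell n^{-1.6}$. There are $O(n^{\ell+1})$ such paths, so the total probability is $O(n^{-0.6}\log^2n)=o(1)$.

Each condition becomes weaker as $K$ grows, so one constant $K(\kappa)$ serves for all three.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:regular}]
Take $K=2000$ and fix $d>(1500K^4)^4$. With high probability, the second largest adjacency eigenvalue of a random $d$-regular bipartite graph is at most $2\sqrt{d-1}+o(1)$ \citep{bdh}. This eigenvalue equals $\norm{A-(d/n)J}_{\mathrm{op}}$, which gives Condition \ref{cond:exp}. It is less than $d$, so the graph is connected. There are no low vertices, and Condition \ref{cond:deg} follows.

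For Condition \ref{cond:disc}, we use the configuration model, which matches the $nd$ half-edges at $X$ uniformly to the $nd$ half-edges at $Y$. For fixed $d$, the result is simple with probability bounded away from zero, and is uniform conditionally on being simple \citep{wormald}. It therefore suffices to work in this model, with $A$ counting multiple edges.

Fix $\xi$ with a fraction $q\in[1/4,3/4]$ of positive entries. The signs received by the half-edges at $X$ form a uniform arrangement of $qnd$ plus signs and $(1-q)nd$ minus signs. This is the law of independent signs, each positive with probability $q$, conditioned on exactly $qnd$ being positive. The conditioning event has probability at least $1/(nd+1)$, since the integer $qnd$ is a mode of the binomial distribution. Before conditioning, the variables $(A\xi)_x$ are independent with law $2\,\mathrm{Bin}(d,q)-d$, so their atoms are at most $5/\sqrt d$. By Lemma \ref{lem:anti} and a union bound over $\xi$, Condition \ref{cond:disc} fails with probability at most
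$$2^n(nd+1)(2n+1)4^{-n}=o(1).$$
Theorem \ref{thm:criterion} now applies.
\end{proof}

\end{document}
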